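\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[title]{appendix}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem*{example}{Example}

\newcommand{\St}{\mathscr{S}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\mix}[2]{\tfrac12 #1\oplus\tfrac12 #2}

\title{Preference for Verifiability: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Rommeswinkel axiomatized decision makers who maximize the expected
utility of the outcome they will be able to prove. This paper gives a
short, self-contained proof of that representation theorem. A single
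telescoping sum replaces the M\"obius inversion and the inductive
analysis of its coefficients. The same sum shows that one axiom, proof
conjunction, is not needed for the representation: it holds exactly
when beliefs can be chosen to have full support. This identifies a
condition missing from the converse as originally stated.

\medskip\noindent\textsc{Keywords:} Verifiability, Choquet expected
utility, modularity, belief functions

\noindent\textsc{JEL Classification:} D81
\end{abstract}

\section{Introduction}

A decision maker who answers to others may get credit only for results
that can be documented. \citet{R} models this by \emph{expected
certification utility}: in each state, an act is worth the lowest
utility compatible with the evidence available there. The main theorem
of that paper (its Theorem~1) derives the model from biseparability,
comonotonic independence, and two axioms on so-called sensitive events,
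proof conjunction and proof sufficiency.

The original proof, the only one we know of, imports a Choquet
representation and passes to the M\"obius inverse of the capacity. An
induction on cardinality, with two arguments by contradiction,
determines the sign and the support of the inverse. Two further lemmas
attach a smallest event of this support to each state, and beliefs are
then assembled from the coefficients.

We work with the capacity itself. Every event contains a sensitive
event of the same capacity. Consequently, if the sensitive events are
listed by size and added one at a time, each contributes either a fixed
amount or nothing to the capacity of a given event. These amounts are
the probabilities we are looking for, and they are nonnegative because
capacities are monotone. The argument consists of the three short steps
in Appendix~\ref{app:main}. We also prove the Choquet representation and
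the necessity of the axioms, so that no outside result is used.

The implication from the axioms to the model is proved with no added
hypothesis, and in fact without proof conjunction. The converse is
stated but not proved in \citet{R}, and it is false as printed. We give
a three-state counterexample and prove the converse under conditions
that are both necessary and sufficient.

Section~\ref{sec:example} carries out the argument in an example.
Sections~\ref{sec:notation} and~\ref{sec:model} fix the notation and the
model, and Section~\ref{sec:axioms} states the axioms and the theorem.
Section~\ref{sec:properties} treats the role of proof conjunction and
compares our statement with the original. Earlier work is discussed in
Section~\ref{sec:literature}. The proofs are in the appendices.

\section{Introductory Example}\label{sec:example}

We borrow the evidence structure with which \citet{R} illustrates the
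axioms. There are three states, with probabilities
$\mu_1,\mu_2,\mu_3$. A risk-neutral firm obtains one certificate in
states $1$ and $2$ and another in states $2$ and $3$. Holding both, it
can prove that the state is $2$. A bet that pays one unit on an event
$A$ is then worth the probability $\nu(A)$ that the firm can prove $A$:
\[
\begin{array}{c|ccccccc}
A&\{1\}&\{2\}&\{3\}&\{1,2\}&\{1,3\}&\{2,3\}&\{1,2,3\}\\\hline
\nu(A)&0&\mu_2&0&\mu_1+\mu_2&0&\mu_2+\mu_3&1
\end{array}
\]
Suppose that all $\mu_i$ are positive and that an analyst sees only
$\nu$. The events from which no state can be removed without loss are,
in order of size,
\[
\emptyset,\quad\{2\},\quad\{1,2\},\quad\{2,3\},\quad\{1,2,3\}.
\]
Their running union acquires the states $2$, $1$ and $3$ in turn, and
its value rises by $\mu_2$, $\mu_1$ and $\mu_3$. The increments thus
recover the beliefs, and the first listed event containing a state is
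the best evidence in that state. Our proof shows that the axioms make
this procedure work in general.

\section{Notation}\label{sec:notation}

There is a finite state space $\St$ and a set $\X$ of consequences.
Merging each atom of the algebra of events into one state, we take all
subsets of $\St$ to be events and all maps $a:\St\to\X$ to be acts.
Consequences are identified with constant acts, and $a_Eb$ equals $a$
on $E$ and $b$ elsewhere. Given a preference $\succsim$ over acts, $[a]$
denotes a consequence indifferent to $a$.

An event $E$ is \emph{essential} if $\gamma\succ\gamma_E\beta\succ\beta$
for some consequences $\gamma,\beta$. It is \emph{null} if
$\gamma_E\beta\sim\beta$ whenever $\gamma\succ\beta$, and
\emph{irrelevant} if $\gamma_Ea\sim a$ for all consequences $\gamma$ and
acts $a$. We write $\St^*$ for the set of states that lie in no
irrelevant event.

A \emph{capacity} is a monotone set function $\nu$ with
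$\nu(\emptyset)=0$ and $\nu(\St)=1$. The \emph{Choquet integral} of
$f:\St\to\mathbb R$ is
\begin{equation}\label{eq:choquet}
\int f\,d\nu=x_1+\sum_{i=2}^n(x_i-x_{i-1})\,\nu(\{f\ge x_i\}),
\end{equation}
where $x_1<\dots<x_n$ is any list that includes the values of $f$. Two
acts, or two real functions, are \emph{comonotonic} if there is no pair
of states that they rank in strictly opposite ways.

\section{Decision Model}\label{sec:model}

\begin{definition}[Expected Certification Utility]
The preference $\succsim$ is an \emph{expected certification utility} if
it is represented by
\begin{equation}\label{eq:ecu}
U(a)=\int_{\St^*}\ \max_{E\in\V:\,s\in E}\ \min_{t\in E}u(a(t))\,d\mu(s),
\end{equation}
where $u:\X\to\mathbb R$, $\mu$ is a probability measure, and $\V$ is an
intersection-closed family of events with $\St^*\in\V$. We call the
representation \emph{regular} if $u(\X)$ is convex and some event is
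essential. It has \emph{full support} if $\mu(\{s\})>0$ for all
$s\in\St^*$.
\end{definition}

The members of $\V$ are the events that the decision maker can prove
whenever they occur. Regularity repeats the two richness requirements of
Axiom~\ref{ax:bisep} below.

\section{Axioms}\label{sec:axioms}

The four axioms are those of \citet{R}. The first is due to \citet{GM}.

\setcounter{axiom}{-1}
\begin{axiom}[Biseparable Preference]\label{ax:bisep}
Some event is essential, and $\succsim$ has a representation $U$ with the
following properties. If $a(s)\succsim b(s)$ for all $s$, then
$U(a)\ge U(b)$. The restriction $u$ of $U$ to $\X$ has convex range. For
some $\nu:2^{\St}\to[0,1]$,
\[
U(\gamma_E\beta)=\nu(E)u(\gamma)+(1-\nu(E))u(\beta)
\quad\text{for all $E$ and all }\gamma\succsim\beta.
\]
\end{axiom}

For $x\succsim y$, a \emph{preference average} $\mix xy$ is a consequence
$z$ with $x\succsim z\succsim y$ such that $x_Ey\sim[x_Ez]_E[z_Ey]$ for
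some essential $E$ \citep{GMMS}.\footnote{The requirement
$x\succsim z\succsim y$ is not spelled out in \citet{R}. It makes $z$
unique up to indifference even when $x\sim y$.} The utilities of these
two acts differ by $\nu(E)(1-\nu(E))(u(x)+u(y)-2u(z))$. Hence
preference averages exist and are exactly the utility midpoints. Acts
are averaged state by state.

\begin{axiom}[Comonotonic Independence]
For pairwise comonotonic acts $a,b,c$, we have $a\succsim b$ if and only
if $\mix ac\succsim\mix bc$.
\end{axiom}

The content of these two axioms is well known \citep{S89,GMMS}.
Appendix~\ref{app:choquet} gives a direct proof.

\begin{lemma}[Choquet Representation]\label{lem:choquet}
A preference is biseparable and fulfills comonotonic independence if and
only if it has an essential event and is represented by
$U(a)=\int u\circ a\,d\nu$ for a capacity $\nu$ and a utility $u$ with
convex range.
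\end{lemma}

The remaining axioms concern the events of which every relevant part is
needed to keep up the value of a bet.

\begin{definition}[Sensitive Event]\label{def:sensitive}
An event $E$ is \emph{sensitive} if, for $\gamma\succ\beta$, we have
$\gamma_E\beta\succ\gamma_{E-F}\beta$ for every $F\subseteq E$ that is
not irrelevant.
\end{definition}

The printed definition quantifies over ``nonnull events $F\subset E$.''
Section~\ref{sec:properties} explains why it has to be read as above,
and covers the literal reading too.

\begin{axiom}[Proof Conjunction]
The intersection of two sensitive events is sensitive.
\end{axiom}

\begin{axiom}[Proof Sufficiency]\label{ax:suff}
For all sensitive $E$ and $F$ the following holds. If
$A\subseteq E\cup F$, $\gamma\succsim\beta$, $\gamma'\succsim\beta'$, and
the bets $a=\gamma_{A\cap E}\beta$ and $b=\gamma'_{A\cap F}\beta'$ are
indifferent, then $\mix ab\sim a$.
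\end{axiom}

\subsection{Characterization of Expected Certification Utility}

\begin{theorem}[Representation Theorem]\label{thm:main}
For a preference $\succsim$, statements 1 and 2 are equivalent:
\begin{enumerate}
\item $\succsim$ is biseparable and fulfills comonotonic independence,
proof conjunction, and proof sufficiency.
\item $\succsim$ is an expected certification utility, with a regular
representation of full support.
\end{enumerate}
\end{theorem}

This is Theorem~1 of \citet{R}, except that regularity and full support
are absent from the second statement there. Including them strengthens
$1\Rightarrow2$. Since statement~1 implies them, $2\Rightarrow1$ cannot
hold for any larger class of preferences.

\section{Model Properties}\label{sec:properties}

Our proof uses proof conjunction only in its last step. A different last
step shows that this axiom contributes nothing but full support.

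\begin{proposition}[Representation without Proof Conjunction]\label{prop:free}
For a preference $\succsim$, statements 1 and 2 are equivalent:
\begin{enumerate}
\item $\succsim$ is biseparable and fulfills comonotonic independence and
proof sufficiency.
\item $\succsim$ is an expected certification utility, with a regular
representation.
\end{enumerate}
\end{proposition}

Neither qualification in Theorem~\ref{thm:main} is automatic. If
$\V=\{\St\}$, no event is essential, and if $\X$ is finite, a
nonconstant $u$ cannot have convex range. The need for full support is
less obvious.

\begin{example}
In Section~\ref{sec:example}, let $\X=\mathbb R$ and
$\mu=(\frac12,0,\frac12)$. Then
\[
U(a)=\tfrac12\min\{a(1),a(2)\}+\tfrac12\min\{a(2),a(3)\}
\]
is a regular expected certification utility without irrelevant states.
The events $\{1,2\}$ and $\{2,3\}$ are sensitive. Their intersection is
not, because $\nu(\{2\})=0$. Thus proof conjunction fails.
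\end{example}

Now suppose that Definition~\ref{def:sensitive} is restricted to nonnull
$F$, to proper subsets $F$, or to both, as the printed wording allows.
Irrelevant events are null, so each restriction can only enlarge the
family of sensitive events and thereby strengthen proof sufficiency. By
Proposition~\ref{prop:free}, the axioms imply the representation under
all of these readings. However, each restriction makes every singleton
sensitive. In Section~\ref{sec:example}, proof sufficiency would then
require $\nu(\{1,2\})=\nu(\{1\})+\nu(\{2\})$ (see Lemma~\ref{lem:mod}),
which is false whenever $\mu_1>0$. So the example above refutes the
printed converse under every reading, and under the restricted readings
even full support does not repair it.

\section{Relation to Literature}\label{sec:literature}

The model, the axioms and the theorem are due to \citet{R}. We keep
three ideas from the original proof: the translation of proof
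sufficiency into a modularity identity, the smallest event $\phi(s)$
attached to a state, and the even division of a mass among states. What
is new is the use of minimal subsets of equal capacity to obtain closure
under unions and to evaluate a telescoping sum, together with
Proposition~\ref{prop:free}. This replaces Lemmas~2--4 of \citet{R} and
the M\"obius form of the Choquet integral \citep{CJ}. Closure under
unions, which the original justifies in a single sentence, is proved
here in full.

Taking increments along a chain is a classical device. It produces the
marginal vectors of \citet{Sh}, and it is a standard way to see, in the
finite case, that a monotone modular function on a lattice of sets
extends to a measure \citep{Sm,HT}; see also \citet{Ro}. Our sum is a
version of this device that evaluates all events at once, including
those outside the lattice. The proof of Lemma~\ref{lem:choquet} is the
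layer decomposition of \citet{S86}, adapted to midpoints.

The capacity that arises is a lower probability in the sense of
\citet{D}. The operation $A\mapsto A^\circ$ used below is the interior in
a finite topology, and corresponds to the sovereign part of a coalition
in \citet{GOB}. For an exogenous family of events, additivity properties
of the Choquet integral are characterized by \citet{KKU}.

\section{Discussion}

The proof separates the tasks of the axioms. Comonotonic independence
reduces acts to bets. Proof sufficiency makes the value of a bet the
probability that the winning event can be proved. Proof conjunction
allows every relevant state to receive positive probability. Finiteness
of the state space is used to select minimal subsets and to list events
by size, so infinite state spaces would require a further argument.

\begin{appendices}
\numberwithin{equation}{section}

\section{Proof of Lemma \ref{lem:choquet}}\label{app:choquet}

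\begin{proof}
Take $U,u,\nu$ from Axiom~\ref{ax:bisep}. Then $\nu$ is a capacity and
$K=u(\X)$ is a nondegenerate interval. Shift $U$ so that $0$ is interior
to $K$. By monotonicity, $U(a)=I(u\circ a)$ for a function
$I:K^{\St}\to K$ that fixes constants. For comonotonic $f,g\in K^{\St}$,
comonotonic independence lets us replace first $f$ and then $g$ by its
certainty equivalent:
\[
I\Bigl(\frac{f+g}2\Bigr)=I\Bigl(\frac{I(f)+g}2\Bigr)=\frac{I(f)+I(g)}2 .
\]
Setting $g=0$ gives $I(f/2)=I(f)/2$. Hence $I(f+g)=I(f)+I(g)$ for
comonotonic $f,g\in K^{\St}$ with $f+g\in K^{\St}$.

Let $f\in K^{\St}$ have the values $x_1<\dots<x_n$. Both $I$ and the
integral commute with halving, so to compare them we may assume that all
$x_i-x_{i-1}$ lie in $K$. In
\[
f=x_1+\sum_{i=2}^n(x_i-x_{i-1})\mathbf 1_{\{f\ge x_i\}},
\]
all terms and partial sums then lie in $K^{\St}$ and are pairwise
comonotonic. Biseparability gives $I(x\mathbf 1_A)=x\nu(A)$ for
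$0\le x\in K$. Therefore $I(f)=\int f\,d\nu$.

Conversely, the integral is monotone and has the biseparable form on
bets. Three pairwise comonotonic functions are nondecreasing along a
common ordering of the states (order by their sum). On the functions
nondecreasing along that ordering, \eqref{eq:choquet} is linear, which
gives comonotonic independence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We may assume $\St=\St^*$. Indeed, changing one irrelevant state at a
time shows that acts that agree on $\St^*$ are indifferent. So $E$ is
sensitive exactly when $E\cap\St^*$ is, and deleting the irrelevant
states affects no axiom. In a regular representation, $\mu(\St^*)>0$,
and we may condition $\mu$ on $\St^*$ and intersect the members of $\V$
with $\St^*$.

We first express the model and proof sufficiency in terms of capacities.
Given an intersection-closed family $\V\ni\St$, let $\phi(s)$ be its
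smallest member containing $s$, and put
\[
A^\circ=\{s:\phi(s)\subseteq A\}\subseteq A .
\]
The integrand in \eqref{eq:ecu} is $\min_{t\in\phi(s)}u(a(t))$, which is
at least $x$ exactly on $\{u\circ a\ge x\}^\circ$. By
\eqref{eq:choquet}, formula \eqref{eq:ecu} is therefore the Choquet
integral of $u\circ a$ for the capacity
\begin{equation}\label{eq:goal}
\nu(A)=\mu(A^\circ).
\end{equation}

\begin{lemma}[Modularity]\label{lem:mod}
Let $\succsim$ be as in Lemma~\ref{lem:choquet}. A pair of events $E,F$
satisfies the condition in Axiom~\ref{ax:suff} if and only if, for all
events $A$,
\begin{equation}\label{eq:mod}
\nu(A\cap(E\cup F))+\nu(A\cap E\cap F)=\nu(A\cap E)+\nu(A\cap F).
\end{equation}
\end{lemma}

\begin{proof}
We may take $A\subseteq E\cup F$. Let $a,b$ be bets on $B=A\cap E$ and
$C=A\cap F$ with stakes $d=u(\gamma)-u(\beta)$ and
$d'=u(\gamma')-u(\beta')$. By \eqref{eq:choquet},
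\[
2U(\mix ab)-U(a)-U(b)
=\min\{d,d'\}\bigl(\nu(B\cup C)+\nu(B\cap C)-\nu(B)-\nu(C)\bigr).
\]
This gives both directions, provided that indifferent bets with positive
stakes exist. With $0$ interior to $u(\X)$ and $d>0$ small, take
$u\circ a=d(\mathbf 1_B-\nu(B))$ and $u\circ b=d(\mathbf 1_C-\nu(C))$.
\end{proof}

\begin{proof}[Proof of $1\Rightarrow2$]
Lemma~\ref{lem:choquet} supplies $u$, $\nu$ and regularity. It remains to
find $\V$ and a full-support $\mu$ satisfying \eqref{eq:goal}. An event
is sensitive exactly when all its proper subsets have smaller capacity.
So every event $A$ has a sensitive subset of capacity $\nu(A)$, namely
any minimal subset of that capacity. Call it a \emph{kernel} of $A$.

\medskip\noindent\emph{Step 1: A union $W$ of sensitive events is
sensitive.} Let $s\in W$. Choose a sensitive $E$ with
$s\in E\subseteq W$ and a kernel $G$ of $W-\{s\}$. Since
$G\cap E\subsetneq E$, identity \eqref{eq:mod} with $A=\St$ gives
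\[
\nu(W)\ge\nu(G\cup E)=\nu(G)+\nu(E)-\nu(G\cap E)>\nu(G)=\nu(W-\{s\}).
\]

\noindent\emph{Step 2: The telescoping sum.} List the sensitive events
$\emptyset=E_0,E_1,\dots,E_k$ by nondecreasing size, and let
$W_j=E_0\cup\dots\cup E_j$. All kernels lie in $W_k$, so
$\nu(A)=\nu(A\cap W_k)$ for all $A$. States outside $W_k$ would thus be
irrelevant, and $W_k=\St$. By Step~1, \eqref{eq:mod} applies to $E_j$
and $W_{j-1}$:
\[
\nu(A\cap W_j)-\nu(A\cap W_{j-1})=\nu(A\cap E_j)-\nu(A\cap E_j\cap W_{j-1}).
\]
If $E_j\subseteq A$, the right side equals
$p_j:=\nu(E_j)-\nu(E_j\cap W_{j-1})\ge0$. Otherwise it is zero, because a
kernel of $A\cap E_j$ is smaller than $E_j$ and so lies in $W_{j-1}$.
Summing over $j=1,\dots,k$ yields
\begin{equation}\label{eq:sum}
\nu(A)=\sum_{j\ge1:\,E_j\subseteq A}p_j .
\end{equation}

\noindent\emph{Step 3: Beliefs and verifiable events.} The sets
$D_j=E_j-W_{j-1}$ are disjoint and cover $\St$. As $E_j$ is sensitive,
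$p_j>0$ exactly when $D_j\ne\emptyset$. Spreading each $p_j$ evenly over
$D_j$ defines a measure $\mu$ of full support and total mass
$\nu(\St)=1$. Let $\V$ be the family of sensitive events. It contains
$\St=W_k$ and is closed under intersections by proof conjunction. For
$s\in D_j$, the first listed event containing $s$ is $E_j$, so
$\phi(s)=E_j$. Hence \eqref{eq:sum} is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of $2\Rightarrow1$]
Define $\nu$ by \eqref{eq:goal}. Lemma~\ref{lem:choquet} gives
biseparability and comonotonic independence. Call $G$ \emph{open} if
$G^\circ=G$. Unions and intersections of open events are open, and
$\nu(A\cap G)=\mu(A^\circ\cap G)$ for open $G$. By additivity of $\mu$,
\eqref{eq:mod} holds for all open $E,F$.

Let $E$ be sensitive and $s\in E$. Since $\nu(E)>\nu(E-\{s\})$, some $t$
has $s\in\phi(t)\subseteq E$, and so
$\phi(s)\subseteq\phi(t)\subseteq E$. Thus sensitive events are open, and
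Lemma~\ref{lem:mod} gives proof sufficiency.

Only now do we use full support. If $E$ is open and $s\in E$, then
$\nu(E-\{s\})\le\mu(E-\{s\})<\mu(E)=\nu(E)$. So the sensitive events are
exactly the open ones, and proof conjunction holds.
\end{proof}

\section{Proof of Proposition \ref{prop:free}}

\begin{proof}
Again let $\St=\St^*$. The implication $2\Rightarrow1$ is the preceding
proof without its last paragraph.

For $1\Rightarrow2$, note that Steps~1 and~2 did not use proof
conjunction. Let $E,F$ be sensitive. Substituting \eqref{eq:sum} into
\eqref{eq:mod} with $A=\St$ shows that the $p_j$ with
$E_j\subseteq E\cup F$, $E_j\not\subseteq E$ and $E_j\not\subseteq F$ sum
to zero, so each of them is zero. Therefore, if $p_j>0$, the sensitive
events that do not include $E_j$ are closed under unions, and their
union misses some state $s_j\in E_j$. Every sensitive event containing
$s_j$ then includes $E_j$. Let $\V$ consist of all intersections of
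sensitive events, so that $\phi(s_j)=E_j$, and let $\mu$ put mass $p_j$
on $s_j$. Then \eqref{eq:sum} is \eqref{eq:goal}.
\end{proof}

\end{appendices}

\end{document}
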